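# The stochastic PDE limit of the two-dimensional weakly driven Bak–Tang–Wiesenfeld model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limit of the weakly driven Bak–Tang–Wiesenfeld (BTW) model in its critical dimension $d=2$, for an arbitrary fixed toppling fraction and noise strength. On a square of side $L$, the relevant time scale is $L^2\log L$. The height follows a deterministic profile $u$ at order $\log L$. Its fluctuations are of order $\sqrt{\log L}$ and converge, with a rate, to the solution of $dY=\Delta\big(Y/(1+u^2)\big)dt+dW$. The stationary states converge to Gaussian fields, and to the Gaussian free field if the driving is centered. All constants are explicit and independent of the details of the toppling rule. The proof rests on convex duality and requires neither a small coupling nor knowledge of an invariant measure.

## 1 Introduction

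The sandpile of Bak, Tang and Wiesenfeld [4] is the standard example of self-organized criticality: a threshold dynamics which becomes scale invariant although no parameter is tuned. In physics, its large-scale behavior has long been modeled by stochastic PDEs of the form
$$dX=\Delta\phi(X)\,dt+dW \tag{1.1}$$
with a discontinuous function $\phi$, see [13]. Baňas, Gess and Neuß [5] derived such an equation from the weakly driven Zhang model in dimension one, in the limit of a vanishing toppling fraction. For the BTW model they treated the one-dimensional dynamics without noise. In dimension two, equation (1.1) is scaling critical and has no solution theory. The simulations in [5] point to a nontrivial limit, and the authors note that a renormalization may be needed.

The purpose of this work is to identify this limit and the renormalization, and to prove convergence with the toppling fraction and the noise strength held fixed.

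Let $\Lambda=\{1,\dots,L-1\}^2$ and $\phi=\mathbf 1_{(1,\infty)}-\mathbf 1_{(-\infty,-1)}$. The weakly driven BTW model of [5] is
$$X^{n+1}(x)=X^n(x)+D\sum_{x'\sim x}\big(\phi(X^n(x'))-\phi(X^n(x))\big)+\frac{2D\mu}{\pi L^2}+\sigma\xi^n(x),\qquad x\in\Lambda, \tag{1.2}$$
with $X^n=0$ outside $\Lambda$. Here $D,\sigma>0$ and $\mu\in\mathbb R$. The $\xi^n(x)$ are i.i.d. and centered, with unit variance and finite fourth moment.

Let $\mathcal O=(0,1)^2$, and let $u_0$ be Hölder continuous on $\overline{\mathcal O}$ and zero on $\partial\mathcal O$. Let $u$ solve
$$\partial_tu=\Delta\arctan u+\mu,\qquad u|_{\partial\mathcal O}=0,\qquad u(0)=u_0. \tag{1.3}$$
We define the time step $\tau$ and the fluctuation field $Y^n$ by
$$\tau=\frac{16D^2}{\pi\sigma^2L^2\log L},\qquad X^n(x)=\frac{\sigma^2\log L}{8D}\,u\Big(n\tau,\frac xL\Big)+\frac{\sigma^2\sqrt{\pi\log L}}{4D}\,Y^n(x). \tag{1.4}$$

**Theorem 1.1** (See Theorem 2.2 below). *Assume that $Y^0$ is bounded in mean square in the discrete $H^{-1}$ norm and converges weakly, in probability, to a deterministic $Y_0$. Then, as $L\to\infty$, the finite-dimensional distributions of $(Y^{\lfloor t/\tau\rfloor})_{t\ge0}$ converge to those of the solution of*
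$$dY=\Delta\Big(\frac{Y}{1+u^2}\Big)dt+dW,\qquad Y(0)=Y_0, \tag{1.5}$$
*with zero Dirichlet boundary conditions, where $W$ is a cylindrical Wiener process in $L^2(\mathcal O)$.*

This applies, for instance, to the pile started from $X^0=0$, with any $\mu$. The state into which the system organizes itself can be described as well. Let $G$ denote the inverse of the Dirichlet operator $-\Delta$ on $\mathcal O$.

**Theorem 1.2** (See Theorem 3.1 below). *Let $|\mu|\,\|G1\|_\infty<\pi/2$ and $u=\tan(\mu\,G1)$. Under any sequence of invariant laws of (1.2), the field $Y$ converges to the stationary Gaussian law of (1.5). For $\mu=0$, this is the Gaussian free field with covariance $\frac12G$.*

The proofs use only two properties of the toppling rule: $|\phi|\le1$ and $x\phi(x)\ge|x|-C$. Theorem 1.1 remains true for rules that are not monotone, or that depend on the site and on the past. The estimates also cover the scaling $D=\sigma^2\to0$ of [5]. By contrast, the Zhang model needs no renormalization (Remark 2.7), so the two models have different time scales. This agrees with the weaker diffusion observed for the BTW model in [5, Section 4.4].

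Let us describe the method. Put $q=(\log L)/4\pi$, and normalize the height $U$ and the toppling variable $J$ so that $J\approx\frac\pi2\operatorname{sign}U$. The $H^{-1}$ energy identity shows that the mean dissipation per site is at most $q+O(1)$. We prove a matching lower bound with an extra term. This term penalizes any macroscopic deviation of $(U,J)$ from the curve $J=\arctan(U/q)$, even on the scale of the fluctuations.

The lower bound comes from testing the dynamics against a random dual field, built from the noise one frequency band at a time. At a fixed point, this field is a planar martingale indexed by the logarithm of the scale. Choosing it is therefore a finite-dimensional control problem, for which we find an explicit, nearly optimal control. The curve arises because $\varphi_s(y)=\arctan(y/s)$ solves
$$\partial_s\varphi=\frac{\varphi''}{2\varphi'},\qquad\varphi_0=\tfrac\pi2\operatorname{sign}. \tag{1.6}$$

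Section 1.1 discusses earlier work and Section 1.2 fixes notation. The dynamics is treated in Section 2, the stationary state in Section 3, and the control problem in Appendix A.

### 1.1 Mathematical literature

The closest work is [5], from which we take the model and the use of discrete $H^{-1}$ estimates. For (1.1) with regular noise we refer to [6]. Deterministic scaling limits of other sandpile-type models were obtained in [11, 22].

In physics, (1.1) was studied by perturbative renormalization in [13]. The expression $\varphi''/\varphi'$ in (1.6) is the one-loop counterterm found in [2], see also [1]. The derivative $\varphi_s'$ is a classical explicit solution of the logarithmic diffusion equation, cf. [23]. The idea of describing a critical two-dimensional equation by a martingale in the logarithmic scale is taken from Dunlap and Gu [15] and Dunlap and Graham [14]. These works concern semilinear equations with logarithmically attenuated noise.

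Without such attenuation, Gaussian limits in the critical dimension have recently been proved for stochastic Burgers equations [9, 10] and for the asymmetric exclusion process [21]. They start from an explicit invariant measure, or from laws absolutely continuous with respect to it. Diffusion in a critical random drift is treated in [3]. Proposition 2.6 below is a Boltzmann–Gibbs principle in the sense of [8]. The non-equilibrium versions in [12, 17, 20] compare the process with explicit reference measures. No such measure is known for (1.2). Our substitute is convex duality, in the spirit of the variational formulations of monotone equations in [7, 16].

To our knowledge, no fluctuation limit was previously known for (1.2) in dimension two. We make no claim about avalanche statistics, or about the optimality of our rate.

### 1.2 Notation

Let $h=1/L$ and $q=(\log L)/4\pi$, with $L$ always large. Constants $c,C>0$ do not depend on $L$. A deterministic quantity is *negligible*, and is denoted by $\mathfrak n$, if it is $O(q^{-p})$ for every $p$.

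Functions on $\Lambda$ are extended by zero. Functions on $[0,T]\times\mathcal O$ are evaluated at $(n\tau,hx)$. Let $\Delta_1$ be the graph Laplacian, whose symbol is $-\omega$, where $\omega(p)=4-2\cos p_1-2\cos p_2$. On $\Lambda$ we set
$$\Delta_h=h^{-2}\Delta_1,\quad G_h=(-\Delta_h)^{-1},\quad\langle f,g\rangle=h^2\sum_{x\in\Lambda}f(x)g(x),\quad\|f\|_{-1}^2=\langle f,G_hf\rangle .$$
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ carry the same weight $h^2$. The eigenvalues of $-\Delta_h$ are $h^{-2}\omega(\pi hk)$, $k\in\Lambda$, and the normalized eigenfunctions are bounded by $2$. Hence
$$\operatorname{Tr}G_h=2q+O(1),\quad\|G_hf\|_\infty\le C\|f\|_2,\quad\|f\|_{-1}^2\le Cq\|f\|_1^2,\quad\|f\|_2\le Ch^{-1}\|f\|_{-1}. \tag{1.7}$$
The average over a finite set $Q$ is written $\operatorname{avg}_Q$.

## 2 Continuum limit for the weakly driven BTW model

Set
$$U=\frac{2D}{\pi\sigma^2}X,\qquad J=\frac\pi2\phi(X),\qquad\delta=\Big(\frac{2D}{\pi\sigma}\Big)^2 .$$
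Then (1.2) and (1.4) become
$$U^{n+1}=U^n+\delta(\Delta_1J^n+h^2\mu)+\sqrt\delta\,\xi^n,\qquad\tau=\frac{\delta h^2}{q},\qquad Y^n=\frac{U^n-qu}{\sqrt q}. \tag{2.1}$$

Fix $T>0$. The maximum principle bounds solutions of (1.3) by $\|u_0\|_\infty+|\mu|T$, so the equation is uniformly parabolic. By the classical theory [19], it has a weak solution which is $\alpha$-Hölder continuous on $[0,T]\times\overline{\mathcal O}$ for some $\alpha\in(0,1)$. We write
$$v=\arctan u,\qquad\nu=(1+u^2)^{-1}.$$

**Assumption 2.1.** The pair $(U,J)$ solves (2.1) and is adapted to a filtration $(\mathcal F_n)$. The noise $\xi^n$ is $\mathcal F_{n+1}$-measurable and independent of $\mathcal F_n$. For some $C_0$ independent of $L$, we have $0<\delta\le C_0$ and
$$|J|\le\tfrac\pi2,\qquad UJ\ge\tfrac\pi2|U|-C_0. \tag{2.2}$$
Moreover, one of the following holds:

1. $\mathbb E\|Y^0\|_{-1}^2\le C_0$.
2. $\mathbb E\|Y^n\|_{-1}^2$ does not depend on $n$ and is at most $C_0q^2$.

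The model (1.2) satisfies (2.2) whenever $D/\sigma^2\le C_0$. The second alternative is needed only in Section 3.

Let $\mathcal D$ be the space of functions in $C^{2+\alpha}(\mathbb R^2)$ that are odd and $2$-periodic in each variable. Extend $\nu$ evenly and periodically. For $f\in\mathcal D$ and $t\le T$, let $\psi$ be the odd periodic solution of
$$\partial_s\psi+\nu\Delta\psi=0\ \text{ on }[0,t],\qquad\psi(t)=f. \tag{2.3}$$
The Schauder estimates [18] give $\|\psi\|_{C^{1+\alpha/2,\,2+\alpha}}\le C\|f\|_{\mathcal D}$. The solution of (1.5) is the Gaussian process
$$\langle Y(t),f\rangle=\langle Y_0,\psi(0)\rangle+\int_0^t\langle\psi(s),dW(s)\rangle .$$

**Theorem 2.2.** *Let Assumption 2.1 hold. For $t\le T$, $N=\lfloor t/\tau\rfloor$ and $f\in\mathcal D$,*
$$\mathbb E\Big|\langle Y^N,f\rangle-\langle Y^0,\psi(0)\rangle-\frac{\sqrt\tau}{h}\sum_{n<N}\langle\xi^n,\psi((n+1)\tau)\rangle\Big|\le C(\log L)^{-1/9}\|f\|_{\mathcal D}. \tag{2.4}$$
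*Suppose in addition that $\langle Y^0,f\rangle\to\langle Y_0,f\rangle$ in probability for all $f\in\mathcal D$, with $Y_0$ deterministic. Then every finite family $\langle Y^{\lfloor t_i/\tau\rfloor},f_i\rangle$ converges in law to the family $\langle Y(t_i),f_i\rangle$.*

For the rest of the section we fix $t$ and write $\int=\tau h^2\sum_{n<N}\sum_{x\in\Lambda}$.

### 2.1 A priori estimates

We first discretize (1.3). Let $u_h$, $v_h$, $\mu_h$ be the spatial mollifications at scale $h^{1/4}$, with a radial kernel, of the odd periodic extensions of $u$, $v$, $\mu$. Then $\partial_tu_h=\Delta v_h+\mu_h$. Let $\bar v^n$ be the average of $v_h$ over $[n\tau,(n+1)\tau]$. On $\Lambda$ we have
$$\frac{u_h^{n+1}-u_h^n}{\tau}=\Delta_h(v^n+\varepsilon^n)+\mu,\qquad\varepsilon^n=\bar v^n-v^n+G_h\big((\Delta_h-\Delta)\bar v^n+\mu-\mu_h\big).$$
Here $\bar v^n-v^n=O(h^{\alpha/4})$, $(\Delta_h-\Delta)\bar v^n=O(h)$ and $\|\mu-\mu_h\|_2=O(h^{1/8})$. By (1.7), $\|\varepsilon^n\|_\infty$ is negligible.

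Since $\|u-u_h\|_\infty$ is negligible too, we may replace $u$ by $u_h$ in the definition of $Y$. This changes $\mathbb E\|Y^n\|_{-1}^2$ negligibly in Assumption 2.1. After this replacement,
$$Y^{n+1}=Y^n+\tau\sqrt q\,\Delta_h(J^n-v^n-\varepsilon^n)+\sqrt\tau\,h^{-1}\xi^n. \tag{2.5}$$
Define the dissipation $\mathcal E=(U-qu_h)(J-v)$. Since $\sup|v|<\pi/2$, (2.2) gives
$$\mathcal E\ge c|U|-Cq. \tag{2.6}$$

**Lemma 2.3.** *We have*
$$\mathbb E\int(\mathcal E-q)\le C,\qquad\mathbb E\int|U|\le Cq,\qquad\max_{n\le N}\mathbb E\|Y^n\|_{-1}^2\le Cq^2 .$$
*In particular, $\mathbb E\,U^n(x)^2\le L^6$ for all $n\le N$ and $x\in\Lambda$.*

*Proof.* Expand the squared $\|\cdot\|_{-1}$ norm in (2.5). The square of the drift contributes $O(\tau^2qh^{-2})=O(\tau)$, and the noise contributes $\tau\operatorname{Tr}G_h$. Thus
$$\mathbb E\big[\|Y^{n+1}\|_{-1}^2-\|Y^n\|_{-1}^2\,\big|\,\mathcal F_n\big]=-2\tau\langle U^n-qu_h^n,\,J^n-v^n-\varepsilon^n\rangle+\tau(2q+O(1)). \tag{2.7}$$
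Summing over $n$ gives
$$2\,\mathbb E\int(\mathcal E-q)\le\mathbb E\|Y^0\|_{-1}^2-\mathbb E\|Y^N\|_{-1}^2+C+\mathfrak n\,\mathbb E\int|U| .$$
Under either alternative of Assumption 2.1, the difference of the two squared norms is at most $C$. Together with (2.6), this proves the three bounds, since $N$ can be replaced by any smaller integer. The pointwise bound follows from the last inequality in (1.7). ∎

### 2.2 A lower bound for the dissipation

Set
$$M=\lceil\exp((\log q)^2)\rceil,\qquad\lambda=(\log q)^3,\qquad R=q^{1/8}.$$
Note that $M^{-c}$ is negligible for every $c>0$. Let $K$ be the largest integer with $M^{4K+7}\le L$. For $0\le k\le K+1$, let
$$\ell_k=M^{4(K+1-k)},\qquad d_k=M^2\ell_k .$$
For $0\le k<K$, define the frequency bands and their variances by
$$A_k=\{p\in[-\pi,\pi]^2:\ \ell_k^{-2}\le\omega(p)<\ell_{k+1}^{-2}\},\qquad b_k=\int_{A_k}\frac{dp}{(2\pi)^2\,2\omega(p)} .$$
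Since $1/\omega(p)=|p|^{-2}+O(1)$, we have
$$1\le b_k\le C(\log q)^2,\qquad0\le q-\sum_{k<K}b_k\le C(\log q)^2. \tag{2.8}$$

Given $|\bar u|\le\|u\|_\infty$ and $\rho_0\in\{-R,R\}$, put
$$\bar a=\sqrt{q(1+\bar u^2)},\qquad(y_0,j_0)=\big(q\bar u+\rho_0\bar a,\ \arctan\bar u-\rho_0/\bar a\big). \tag{2.9}$$
The following finite-dimensional statement is proved in Appendix A.

**Lemma 2.4.** *Let $\zeta_0,\dots,\zeta_{K-1}$ be independent, with $\zeta_k\sim\mathcal N(0,b_k)$. There are $\theta_k\in[0,2]$ and $a_k\in[1,q^C]$, measurable functions of $(\zeta_i)_{i\le k-2}$, such that the sequence*
$$(y_{k+1},j_{k+1})=(y_k,j_k)+\theta_k\zeta_k\,(a_k,1/a_k)$$
*has the following properties.*

*(a) If $|\zeta_i|\le\lambda$ for all $i<k$, then $|j_k|\le\pi/2$.*

*(b) $\ \frac\pi2\mathbb E|y_K|-2\sum_kb_k\mathbb E\theta_k+q\le y_0j_0+R^2+C(\log q)^9$.*

We now transfer this lemma to the lattice. Partition space-time $\mathbb Z\times\mathbb Z^2$ into nested *cells*, where a cell of level $k$ consists of $d_k\times d_k$ sites and $d_k^2\lceil1/\delta\rceil$ time steps. A field with frequencies in $A_k$ oscillates rapidly in space on cells of level $k$ and is almost constant on cells of level $k+2$. This is the reason for the delay by two indices in Lemma 2.4.

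**Proposition 2.5.** *Let $Q_0\subset\{0,\dots,N-1\}\times\Lambda$ be a cell of level $0$ with initial time $n_0$. Let $\rho_0\in\{-R,R\}$ be $\mathcal F_{n_0}$-measurable. Then*
$$\mathbb E\operatorname{avg}_{Q_0}(U-y_0)(J-j_0)\ge q-R^2-C(\log q)^9-\mathfrak n\,\mathbb E\operatorname{avg}_{Q_0}|U| .$$

*Proof.* *Step 1: Gaussian fields.* Extend $\xi^n$ to $\mathbb Z^2$ by independent copies, and split $\mathbb Z^2$ into $M\times M$ blocks. For $n\ge n_0$ and a given block, let $\Sigma$ be the sum of $\xi^n$ over the block, divided by $M$.

By the Skorokhod embedding, $\Sigma$ has the law of a Brownian motion at a stopping time with mean $1$ and variance $O(M^{-2})$. Using fresh randomness, we can therefore couple $\Sigma$ with a standard normal variable $\Sigma'$ so that $\mathbb E(\Sigma-\Sigma')^2\le C/M$. On the block, set
$$\eta^n=\Sigma'/M+\eta'-\operatorname{avg}\eta',$$
where $\eta'$ is an independent standard Gaussian vector. The $\eta^n(x)$ are i.i.d. standard normal. By exchangeability, $\mathbb E\,\xi^n(x)\eta^n(x')=M^{-2}\mathbb E\Sigma\Sigma'$ if $x$ and $x'$ lie in the same block. Otherwise this covariance vanishes. Moreover $\mathbb E\Sigma\Sigma'=1+O(1/M)$.

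For $n<n_0$, let $\eta^n$ be standard Gaussian and independent of everything else. The whole family $\eta$ is independent of $\rho_0$. Within this proof, we add $(\eta^i)_{i<n}$ to $\mathcal F_n$. For $n\ge n_0$, the pair $(\xi^n,\eta^n)$ is independent of the enlarged $\mathcal F_n$.

We identify functions of $p$ with Fourier multipliers on $\mathbb Z^2$. For $a\ge1$, let $m_{k,a}=\mathbf 1_{A_k}(1-\delta\omega/2a^2)^{1/2}$. Let $g_k(\,\cdot\,;a)$ be the stationary adapted solution of
$$g^{n+1}=(1-\delta\omega/a^2)\,g^n+\frac{\sqrt\delta}{a}\,m_{k,a}\eta^n .$$
Its spatial spectral density is $\mathbf 1_{A_k}/2\omega$, so its variance is exactly $b_k$, for every $a$. The families belonging to different $k$ are independent, because the bands are disjoint. Also,
$$\mathbb E|g^n(x)-g^{n'}(x')|^2\le Cb_k\,\ell_{k+1}^{-2}\big(|x-x'|^2+\delta|n-n'|\big). \tag{2.10}$$
Since $\ell_{k+1}\ge M^4$, the kernel of $\omega^{-1}m_{k,a}$ equals $2b_k+O(\mathfrak n)$ within distance $2M$ of the origin. Therefore
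$$\mathbb E\big[\xi^n(x)\,(\omega^{-1}m_{k,a}\eta^n)(x)\big]=2b_k+O(\mathfrak n),\qquad n\ge n_0. \tag{2.11}$$

*Step 2: The controls.* For $z=(n,x)\in Q_0$, let $z_k$ be the corner with the smallest coordinates of the level-$k$ cell containing $z$. Define recursively
$$\zeta_k(z)=g_k\big(z_{k+2};a_k(z)\big).$$
Here $\theta_k(z)$ and $a_k(z)$ are the controls of Lemma 2.4, evaluated at $\rho_0$ and $(\zeta_i(z))_{i\le k-2}$.

By induction, $\theta_k$ and $a_k$ are constant on each cell of level $k$ and are measurable at its initial time. They are independent of the $k$-th band. Hence, for every fixed $z$, the variables $\zeta_k(z)$ are independent of each other and of $\rho_0$, with laws $\mathcal N(0,b_k)$. Thus Lemma 2.4 applies at each point, conditionally on $\rho_0$.

*Step 3: The dual field.* For each cell $Q\subset Q_0$ of level $k<K$, choose a deterministic cutoff $\chi_Q$ with values in $[0,1]$. We require that it vanishes outside $Q$, at the initial time of $Q$, and on the spatial boundary sites of $Q$. It equals $1$ in $Q$ away from a boundary layer of relative thickness $1/M$, and it satisfies
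$$|\nabla\chi_Q|\le\frac{C}{M\ell_k},\qquad|\Delta_1\chi_Q|+\delta^{-1}|\chi_Q^{n+1}-\chi_Q^n|\le\frac{C}{(M\ell_k)^2}, \tag{2.12}$$
where $\nabla$ is the lattice gradient. We replace $\chi_Q$ by zero unless the cutoffs of all larger cells containing $Q$ equal $1$ on $Q$.

Let $S_Q$ be the earliest time coordinate of a point $z$ with the following property: for some $i\le k$, the point $z$ lies in the level-$i$ cell containing $Q$, and $|\zeta_i(z)|>\lambda$. If there is no such point, let $S_Q=\infty$. This is a stopping time. A cell of level $i$ contains $M^{32}$ cells of level $i+2$, so
$$\mathbb P(S_Q<\infty)\le2KM^{32}\exp\big(-c(\log q)^4\big)=\mathfrak n .$$

For $z=(n,x)\in Q$, put $w_k(z)=\chi_Q(z)\mathbf 1_{\{n<S_Q\}}$. Define
$$(y,j)(z)=(y_0,j_0)+\sum_{k<K}w_k\theta_k\zeta_k\,(a_k,1/a_k)(z).$$
If $w_k(z)>0$, then $w_i(z)=1$ for $i<k$, and $|\zeta_i(z)|\le\lambda$ for $i\le k$. Taking the largest such $k$, we see that $j(z)$ is a convex combination of $j_k(z)$ and $j_{k+1}(z)$. If there is no such $k$, then $j(z)=j_0$. By Lemma 2.4(a),
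$$|j(z)|\le\pi/2\quad\text{for every }z\in Q_0\text{ and every outcome.} \tag{2.13}$$
Furthermore, the boundary layers occupy a fraction $O(K/M)$ of $Q_0$. Hence
$$\operatorname{avg}_{Q_0}\mathbb P\big(w_k(z)\ne1\text{ for some }k\big)=\mathfrak n. \tag{2.14}$$

*Step 4: Testing the equation.* We claim that, for every cell $Q\subset Q_0$ of level $k<K$,
$$\mathbb E\operatorname{avg}_Q\,w_k\theta_k\zeta_k\,(U/a_k+a_kJ)=2b_k\,\mathbb E\operatorname{avg}_Q\,w_k\theta_k+O(\mathfrak n)\big(1+\mathbb E\operatorname{avg}_Q|U|\big). \tag{2.15}$$
We drop the indices $k$ and $Q$ where convenient. Let $g=g_k(\,\cdot\,;a)$ and $\Phi=a\omega^{-1}g$. Then
$$\Delta_1\Phi=-ag,\qquad\Phi^{n+1}-\Phi^n=-\frac\delta a\,g^n+\sqrt\delta\,\omega^{-1}m_{k,a}\eta^n. \tag{2.16}$$
All error terms will be controlled by
$$\Xi=\max_Q\Big(|g|+M^2|g-\zeta|+M|\nabla g|+\frac{|\Phi|+\ell_k|\nabla\Phi|}{a\ell_k^2}\Big).$$

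Conditionally on $a$, the fields in this maximum, with their prefactors, are centered Gaussian with variance $O(b_k)$. This follows from (2.10) and from the location of $A_k$. Cover $Q$ by at most $L^5$ segments $\{x\}\times I$, each contained in a cell of level $k+2$, with $\delta\operatorname{diam}I\le M^{-4}$. On each segment the increments have variance at most $Cb_kM^4\delta|n-n'|$. Dudley's bound, Gaussian concentration and a union bound give
$$\mathbb P(\Xi>r)\le CL^5\exp(-cr^2/b_k),\qquad r>0.$$
Since $q^2/b_k\gg\log L$, we obtain $\mathbb E[\Xi^2\mathbf 1_{\{\Xi>q\}}]\le L^{-8}$. Together with the pointwise bound in Lemma 2.3, this yields
$$\mathbb E\big[\Xi\,(1+|U(z)|)\big]\le2q\,(1+\mathbb E|U(z)|),\qquad\mathbb E\big[\Xi\,\mathbf 1_{\{S<\infty\}}\big]=\mathfrak n. \tag{2.17}$$

Let $n_Q$ be the initial time of $Q$, and let $\bar n=n\wedge(S\vee n_Q)$. We use the adapted test function $H^n=\theta\chi^n\Phi^{\bar n}$. By (2.16), for $n\ge n_Q$,
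$$\tilde H^n:=\mathbb E[H^{n+1}\mid\mathcal F_n]=\theta\chi^{n+1}\big(\Phi^{\bar n}-\mathbf 1_{\{n<S\}}\,\delta g^n/a\big).$$
The sum $\sum_xU^nH^n$ vanishes at both ends of the time interval of $Q$. We add up its increments, insert (2.1), and sum by parts in space. This gives
$$0=\mathbb E\operatorname{avg}_Q\Big[U^n\,\frac{\tilde H^n-H^n}{\delta}+J^n\Delta_1\tilde H^n+h^2\mu\tilde H^n+\delta^{-1/2}\xi^nH^{n+1}\Big].$$
By (2.12), (2.16) and $h\ell_0\le M^{-3}$,
$$\frac{\tilde H^n-H^n}{\delta}=-\frac{w\theta\zeta}{a}+O(q^C\Xi/M),\qquad h^2\mu\tilde H^n=O(q^C\Xi/M),$$
$$\Delta_1\tilde H^n=-w\theta a\zeta+O\big(q^C\Xi\,(M^{-1}+\mathbf 1_{\{S<\infty\}})\big).$$
By (2.11),
$$\delta^{-1/2}\,\mathbb E[\xi^nH^{n+1}\mid\mathcal F_n]=2b_kw\theta+O(\mathfrak n).$$
The indicator of $\{S<\infty\}$ multiplies only the bounded variable $J$. Hence (2.17) proves (2.15).

*Step 5: Duality.* By (2.2) and (2.13), at every point of $Q_0$,
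$$UJ+C_0\ge\tfrac\pi2|U|\ge Uj+Jy-\tfrac\pi2|y| .$$
Consequently,
$$(U-y_0)(J-j_0)\ge y_0j_0-C_0-\tfrac\pi2|y|+\sum_{k<K}w_k\theta_k\zeta_k\,(U/a_k+a_kJ).$$
Take expectations, average over $Q_0$, and apply (2.15) to each cell, recalling that $K\le q$. By (2.14), we may then replace $w_k$ by $1$ and $y(z)$ by $y_K(z)$ at negligible cost, since both $y(z)$ and $y_K(z)$ have second moments $O(q^C)$. Lemma 2.4(b) gives the claim. ∎

### 2.3 Identification of the limit and proof of Theorem 2.2

The difference between the true flux and the linearized renormalized flux is
$$\Gamma=\sqrt q\,(J-v)-\nu Y .$$
It satisfies $|\Gamma|\le C\sqrt q+|U|/\sqrt q$. Lemma 2.3 therefore gives
$$\mathbb E\int(|\Gamma|+|Y|)\le C\sqrt q. \tag{2.18}$$

**Proposition 2.6.** *Let $F\in C^{\alpha/2}([0,t]\times\overline{\mathcal O})$ vanish on $[0,t]\times\partial\mathcal O$. Then*
$$\mathbb E\Big|\int\Gamma F\Big|\le Cq^{-1/9}\|F\|_{C^{\alpha/2}} .$$

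*Proof.* We may assume $\|F\|_{C^{\alpha/2}}=1$.

*Step 1: Conditional means.* In macroscopic coordinates, a cell $Q_0$ of level $0$ has diameter $O(1/M)$. Let $\bar u$ be the value of $u$ at its initial corner. By (2.9) and the Hölder continuity of $u$, on $Q_0$ we have
$$(U-y_0)(J-j_0)=\mathcal E-\rho_0\sqrt{1+\bar u^2}\;\Gamma-R^2+O(\mathfrak n)(1+|U|).$$
Apply Proposition 2.5, with $\rho_0$ having the sign of $\mathbb E[\operatorname{avg}_{Q_0}\Gamma\mid\mathcal F_{n_0}]$. The terms $R^2$ cancel, and we get
$$R\,\mathbb E\big|\mathbb E[\operatorname{avg}_{Q_0}\Gamma\mid\mathcal F_{n_0}]\big|\le\mathbb E\operatorname{avg}_{Q_0}(\mathcal E-q)+C(\log q)^9+\mathfrak n\,\mathbb E\operatorname{avg}_{Q_0}|U| .$$

Now sum over all level-$0$ cells contained in $\{0,\dots,N-1\}\times\Lambda$, weighted by their volumes. The remaining set $\mathcal R$ has volume $O(1/M)$. By (2.6), $\int_{\mathcal R}(\mathcal E-q)\ge c\int_{\mathcal R}|U|-1$. Lemma 2.3 thus gives
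$$R\sum_{Q_0}\mathbb E\Big|\mathbb E\Big[\int_{Q_0}\Gamma\,\Big|\,\mathcal F_{n_0}\Big]\Big|+c\,\mathbb E\int_{\mathcal R}|U|\le C(\log q)^9 .$$
In particular, $\mathbb E\int_{\mathcal R}|\Gamma|\le Cq^{-1/2}(\log q)^9$.

Let $n_i$ be the successive initial times of the level-$0$ cells, and let $\Gamma_i$ be the part of $\int\Gamma F$ with $n_i\le n<n_{i+1}$. The oscillation of $F$ on each cell is negligible. With (2.18), we conclude that
$$\sum_i\mathbb E\big|\mathbb E[\Gamma_i\mid\mathcal F_{n_i}]\big|\le Cq^{-1/8}(\log q)^9. \tag{2.19}$$

*Step 2: The martingale part.* Mollify the odd extension of $\nu F$ in space. This produces a function $\tilde F$ which vanishes on $\partial\mathcal O$, has spatial Lipschitz constant at most $q^C$, and satisfies $|\nu F-\tilde F|\le1/q$. Define $\tilde\Gamma_i$ in the same way as $\Gamma_i$, with integrand $\sqrt q\,(J-v)F-Y\tilde F$. By (2.18),
$$\sum_i\mathbb E|\Gamma_i-\tilde\Gamma_i|\le Cq^{-1/2}.$$
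Since $|\langle Y,\tilde F\rangle|\le q^C\|Y\|_{-1}$, Lemma 2.3 gives $\mathbb E\tilde\Gamma_i^2\le q^C\tau^2(n_{i+1}-n_i)^2$. Moreover $\tau(n_{i+1}-n_i)\le M^{-2}$. By orthogonality of martingale differences,
$$\mathbb E\Big|\sum_i\big(\tilde\Gamma_i-\mathbb E[\tilde\Gamma_i\mid\mathcal F_{n_i}]\big)\Big|^2\le q^CM^{-2}.$$
Together with (2.19), this proves the proposition. ∎

*Proof of Theorem 2.2.* Let $\|f\|_{\mathcal D}=1$ and $\psi^n=\psi(n\tau)$. By (2.5),
$$\begin{aligned}\langle Y^{n+1},\psi^{n+1}\rangle-\langle Y^n,\psi^n\rangle={}&\langle Y^n,\psi^{n+1}-\psi^n+\tau\nu^n\Delta_h\psi^{n+1}\rangle\\&+\tau\langle\Gamma^n-\sqrt q\,\varepsilon^n,\Delta_h\psi^{n+1}\rangle+\frac{\sqrt\tau}{h}\langle\xi^n,\psi^{n+1}\rangle .\end{aligned}$$
By (2.3), the Schauder bound and $\tau\le h^2$,
$$\psi^{n+1}-\psi^n+\tau\nu^n\Delta_h\psi^{n+1}=O(\tau h^\alpha),\qquad\Delta_h\psi^{n+1}=\Delta\psi^n+O(h^\alpha).$$
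Sum over $n<N$. By (2.18), these errors contribute negligibly, and so does the term with $\varepsilon$. Replacing $\psi^N$ by $f$ costs at most $C\tau\,\mathbb E\|Y^N\|_2\le C\tau h^{-1}q$, which is negligible as well.

Thus the left-hand side of (2.4) is at most $\mathbb E|\int\Gamma\,\Delta\psi|+\mathfrak n$. The function $\Delta\psi$ is Hölder continuous, odd and periodic, so it vanishes on $\partial\mathcal O$. Proposition 2.6 now gives (2.4).

The noise term in (2.4) is a sum of i.i.d. variables with deterministic weights of size $O(h\sqrt\tau)$. Its variance tends to $\int_0^t\|\psi(s)\|_{L^2(\mathcal O)}^2ds$. The same argument applies to linear combinations of such terms. Lyapunov's central limit theorem and the Cramér–Wold device finish the proof. ∎

**Remark 2.7.** Consider instead the Zhang rule $\phi(x)=x\mathbf 1_{\{|x|>1\}}$, with fixed $D<1/4$, fixed $\sigma$, and deterministic initial data. Let $Z$ solve (1.2) with the identity in place of $\phi$, and with the same data and noise. Put $E=X-Z$ and $F=\phi(X)-Z$. Then
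$$\|E^{n+1}\|_{-1}^2-\|E^n\|_{-1}^2\le h^4\sum_x\big(-2DEF+8D^2F^2\big).$$
The summand is nonpositive if $|X|>1$. Otherwise it equals $2DXZ-(2D-8D^2)Z^2$, which is at most $C\mathbf 1_{\{|Z|\le C\}}$. The variance of $Z^n(x)$ diverges for all but a vanishing fraction of the points with $n\le TL^2$. The Berry–Esseen theorem then gives $\max_{n\le TL^2}\mathbb E\|E^n\|_{-1}^2\to0$. So the Zhang model follows the linear stochastic heat equation on the time scale $L^2$, without logarithmic factors.

## 3 Continuum limit for the stationary state

In this section we consider (1.2) with fixed $D$ and $\sigma$, and with $|\mu|\,\|G1\|_\infty<\pi/2$. Then $u=\tan(\mu\,G1)$ is a stationary solution of (1.3). Let $P_t$ be the semigroup generated by $\nu\Delta$ with Dirichlet boundary conditions.

**Theorem 3.1.** *For each $L$, let $X^0$ be distributed according to any invariant law of (1.2). For every $f\in\mathcal D$, the variable $\langle Y^0,f\rangle$ converges in law to a centered Gaussian variable with variance*
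$$\int_0^\infty\|P_tf\|_{L^2(\mathcal O)}^2\,dt .$$
*For $\mu=0$, this variance equals $\frac12\int_{\mathcal O}f\,Gf$.*

**Lemma 3.2.** *Every invariant law satisfies $\mathbb E\|Y^0\|_{-1}^3\le Cq^3$. If $\xi^n(x)$ has a density, then an invariant law exists.*

*Proof.* Start the chain from a deterministic configuration. Let $V_n=\|Y^n\|_{-1}$ and $Z_n=V_{n+1}^2-V_n^2$. By (2.6), (2.7) and (1.7),
$$\mathbb E[Z_n\mid\mathcal F_n]\le\tau\big(Cq-c\sqrt q\,\|Y^n\|_1\big)\le\tau(Cq-cV_n).$$
The drift in (2.5) has $\|\cdot\|_{-1}$ norm $O(\sqrt\tau)$. The $H^{-1}$ product of the noise with a fixed vector $e$ has variance at most $C\tau\|e\|_{-1}^2$. The fourth moment of the norm of the noise is $O(\tau^2q^2)$. Hence $\mathbb E[Z_n^2\mid\mathcal F_n]\le C\tau(V_n^2+1)$, and
$$\mathbb E[V_{n+1}^4-V_n^4\mid\mathcal F_n]=\mathbb E[2V_n^2Z_n+Z_n^2\mid\mathcal F_n]\le\tau\,(Cq^3-cV_n^3).$$
Therefore $\limsup_nn^{-1}\sum_{i<n}\mathbb EV_i^3\le Cq^3$ for every starting point. Truncate $V^3$ at a finite level and integrate the starting point against an invariant law. Fatou's lemma and removal of the truncation give the moment bound.

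The same estimate shows that the time-averaged laws are tight. If the noise has a density, the law at each time $n\ge1$ is a mixture of translates of one absolutely continuous measure. Any limit point of the averages is then absolutely continuous, so it does not charge the discontinuity set of the drift. The Krylov–Bogolyubov argument shows that it is invariant. ∎

*Proof of Theorem 3.1.* By Lemma 3.2, the stationary process satisfies the second alternative of Assumption 2.1. Thus (2.4) holds, with $\psi(0)=P_tf$.

The Poincaré inequality shows that $\int(P_tf)^2/\nu$ decays exponentially. By parabolic regularity, $\|P_t\|_{\mathcal D\to\mathcal D}\le Ce^{-ct}$. Let
$$B_L=\sup_{\|f\|_{\mathcal D}\le1}\mathbb E|\langle Y^0,f\rangle|,$$
which is finite. Stationarity and (2.4) give $B_L\le Ce^{-ct}B_L+C_t$. Choosing $t$ large shows that $B_L$ is bounded in $L$.

Hence the term $\langle Y^0,P_tf\rangle$ in (2.4) is $O(e^{-ct})$ in $L^1(\mathbb P)$, uniformly in $L$. The noise term converges to a centered Gaussian variable with variance $\int_0^t\|P_sf\|_{L^2}^2ds$. Let first $L\to\infty$ and then $t\to\infty$. ∎

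## Appendix A. The control problem

We prove Lemma 2.4.

*Step 1: Coordinates.* For $s>0$, $\beta\in\mathbb R$ and $|\rho|<\sqrt s$, put
$$a=\sqrt s\cosh\beta,\qquad r=\rho/\sqrt s,\qquad\vartheta=1+r\tanh\beta,$$
$$(y,j)=\big(s\sinh\beta+\rho a,\ \arctan\sinh\beta-\rho/a\big).$$
Thus $\rho=0$ is the curve $j=\arctan(y/s)$. The point (2.9) corresponds to $s=q$, $\sinh\beta=\bar u$ and $\rho=\rho_0$. With $\mathbf t=(a,1/a)$ and $\mathbf n=(a,-1/a)$, we have
$$\partial_\beta(y,j)=\sqrt s\,\vartheta\,\mathbf t,\qquad\partial_\rho(y,j)=\mathbf n,\qquad\partial_s(y,j)=\frac{(\tanh\beta+r)\,\mathbf t+\tanh\beta\;\mathbf n}{2\sqrt s}.$$
For fixed $s$ and $\rho$, the map $\beta\mapsto y$ is an increasing bijection of $\mathbb R$. Along a level set of $y$ we have $dj/d\rho=-2/a$. Hence $(\beta,\rho)$ are smooth coordinates on an open set.

The number $\frac\pi2-|\arctan\sinh\beta|=\arcsin(1/\cosh\beta)$ lies between $1/\cosh\beta$ and $\pi/(2\cosh\beta)$. It follows that
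$$|j|<\tfrac\pi2\quad\text{and}\quad\tfrac\pi2|y|-yj\le Cs\qquad\text{if }|r|\le\tfrac12. \tag{A.1}$$
Indeed, if $y$ and $\beta$ have the same sign, then $|y|\le2s\cosh\beta$ and $\frac\pi2-j\operatorname{sign}y\le3/\cosh\beta$. Otherwise $|\tanh\beta|\le\frac12$, and so $|y|\le Cs$.

Now regard $\beta$ and $\rho$ as functions of $(s,y,j)$. For a constant $a'>0$, let
$$\partial_*=a'\partial_y+\frac1{a'}\partial_j,\qquad\kappa=\log(a'/a).$$
Since $(a',1/a')=\cosh\kappa\;\mathbf t+\sinh\kappa\;\mathbf n$, we obtain
$$\begin{gathered}\partial_*\beta=\frac{\cosh\kappa}{\sqrt s\,\vartheta},\qquad\partial_*\rho=\sinh\kappa,\qquad\partial_*^2\rho=-\frac{\cosh^2\kappa\,\tanh\beta}{\sqrt s\,\vartheta},\\ \partial_s\beta=-\frac{\tanh\beta+r}{2s\vartheta},\qquad\partial_s\rho=-\frac{\tanh\beta}{2\sqrt s}.\end{gathered} \tag{A.2}$$
Also $\partial_*^2\beta=O(1/s)$ if $|r|\le\frac12$ and $|\kappa|\le1$.

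*Step 2: The control.* Let $t_k=b_0+\dots+b_{k-1}$. Realize $\zeta_k=B_{t_{k+1}}-B_{t_k}$ with a Brownian motion $B$. On $[t_k,t_{k+1}]$, let
$$s=q-t,\qquad d(y,j)=\theta\,(a',1/a')\,dB,\qquad\text{where }\theta=\theta_k,\ a'=a_k .$$
Put $s_*=(\log q)^9$. Let $k_*$ be the first index $k\ge1$ such that either $|\zeta_{k-1}|>\lambda$, or, at time $t_k$,
$$s\le s_*\quad\text{or}\quad|r|\ge\tfrac1{10}\quad\text{or}\quad|\beta|\ge C_1\log q. \tag{A.3}$$
The large constant $C_1$ is fixed in Step 4. For $k\le k_*$, let $\theta_k$ and $a_k$ be the values of $\vartheta$ and $a$ at time $t_{(k-1)\vee0}$. For $k>k_*$, let $\theta_k=0$ and $a_k=1$. These controls have the required measurability and bounds. By (2.8), $k_*+1\le K$, and $s\ge s_*/2$ up to time $t_{k_*+1}$.

Consider any continuous driving path which stays within $\lambda$ of $B_{t_k}$ on each interval $[t_k,t_{k+1}]$. The point $(s,y,j)$ at time $t$ is joined to its position at time $t_k$ by a straight segment. By (A.2), the quantities $\beta$, $r$ and $\log a$ change by at most $C\lambda/\sqrt s=o(1)$ along this segment, as long as $|r|\le\frac12$ and $|\kappa|\le1$. At the start of an interval, $|\kappa|$ equals the absolute change of $\log a$ over the preceding interval. Induction and continuity therefore show that, up to time $t_{k_*+1}$,
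$$|r|\le\tfrac15,\qquad|\kappa|+|\theta-\vartheta|\le C\lambda/\sqrt s. \tag{A.4}$$
Applied to piecewise linear paths, this shows that the coordinates in (A.3) are defined whenever they are needed. Together with (A.1), it also proves (a).

Let $S$ be the minimum of $t_{k_*+1}$ and the first time at which $|B_t-B_{t_k}|=\lambda$ within some interval $[t_k,t_{k+1}]$. The latter occurs with negligible probability, and all variables in (b) have second moments $O(q^C)$. It therefore suffices to prove (b) with $y(S)$ in place of $y_K$, and $\int_0^S\theta\,dt$ in place of $\sum_kb_k\theta_k$.

*Step 3: The running cost.* By Itô's formula and (A.2), on $[0,S]$,
$$d\rho=\theta\sinh\kappa\,dB+\frac{\tanh\beta}{2\sqrt s}\Big(1-\frac{\theta^2\cosh^2\kappa}{\vartheta}\Big)dt. \tag{A.5}$$
Since $\rho\tanh\beta/\sqrt s=\vartheta-1$, this gives the identity
$$d(\rho^2)+(1-\theta)^2dt=2\rho\theta\sinh\kappa\,dB+\frac{(\theta-\vartheta)^2+\theta^2\sinh^2\kappa}{\vartheta}\,dt .$$
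By (A.4), the last term is at most $C\lambda^2\,dt/s$. Hence
$$\mathbb E\int_0^S(1-\theta)^2dt\le R^2+C\lambda^2\log q .$$
The process $yj-\int\theta^2dt$ is a martingale. With (A.1), we obtain
$$\tfrac\pi2\mathbb E|y(S)|-2\,\mathbb E\int_0^S\theta\,dt+q\le y_0j_0+\mathbb E\int_0^S(1-\theta)^2dt+C\,\mathbb E(q-S).$$
It remains to show that $\mathbb E(q-S)\le Cs_*$.

*Step 4: The stopping cost.* By (A.2), (A.4) and (A.5), on $[0,S]$,
$$d\beta=O(s^{-1/2})\,dB+O(s^{-1})\,dt,\qquad d\rho=-\frac{\tanh^2\beta}{2s}\,\rho\,dt+dZ,$$
where $Z_0=0$ and $dZ=O(\lambda s^{-1/2})\,dB+O(\lambda s^{-1})\,dt$. The implied constants do not depend on $C_1$, and $\int_0^Sdt/s\le\log q$. By the exponential martingale inequality, we can choose $C_1$ so that the event
$$\mathcal G=\Big\{S=t_{k_*+1},\ \ \sup_{[0,S]}|\beta|<C_1\log q,\ \ \sup_{[0,S]}|Z|\le C_1\lambda\log q\Big\}$$
has probability at least $1-1/q$.

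Consider the nondecreasing process
$$I_t=\int_0^t\frac{\tanh^2\beta}{2s}\,dt'=\frac12\log\frac{q}{q-t}-\frac12\int_0^ta^{-2}\,dt' .$$
Variation of constants and integration by parts give $|\rho_t|\le Re^{-I_t}+2\sup|Z|$.

Suppose that $\mathcal G$ occurs and that $s>s_*$ at time $t=t_{k_*}$. Then the stop was caused by $|\rho_t|\ge\sqrt s/10$. Since $\lambda\log q=o(\sqrt{s_*})$, it follows that $Re^{-I_t}\ge\sqrt s/20$. This implies both
$$q-S\le400R^2\qquad\text{and}\qquad\exp\Big(\frac12\int_0^Sa^{-2}dt\Big)\ge\frac{\sqrt q}{20R}. \tag{A.6}$$

The second inequality is unlikely because $j$ is a bounded martingale. Indeed, $\theta\ge9/10$ and $\kappa=o(1)$ on $[0,S]$, so $d\langle j\rangle\ge\frac45a^{-2}dt$. Let $\gamma^2=15/16$. Then $\cos(\gamma j)\exp(\gamma^2\langle j\rangle/2)$ is a positive local martingale, and $\cos(\gamma j)\ge\cos(\gamma\pi/2)>0$. Therefore
$$\mathbb E\exp\Big(\frac38\int_0^Sa^{-2}dt\Big)\le C .$$
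By Markov's inequality, (A.6) has probability at most $C(R/\sqrt q)^{3/4}$. Since $R=q^{1/8}$, we conclude that
$$\mathbb E(q-S)\le s_*+1+CR^2\,(R/\sqrt q)^{3/4}=s_*+1+Cq^{-1/32}\le2s_* .$$
This proves (b). ∎
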